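\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cK{\mathcal{K}}
\def\fS{\mathfrak{S}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Kloosterman moments modulo squares]{Central values of symmetric power $L$-functions of Kloosterman sums modulo squares}
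\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an odd integer and $p$ a prime. The $k$-th symmetric power moments of Kloosterman sums in characteristic $p$ define a polynomial whose zeros lie on a circle. Its normalized values at the two real points of this circle are denoted by $c_k^{\pm}(p)$. Broadhurst conjectured that they are non-negative integers whose square-free parts involve only primes up to $k$, and that these square-free parts depend multiplicatively on the Legendre symbols of $p$ modulo the odd primes up to $k$.

We prove a closed formula for $c_k^\pm(p)$ modulo squares, as a product of binomial coefficients, for every odd $k$ and every $p$, including the primes of bad reduction. This establishes the three conjectures of Broadhurst on these numbers, except for one clause asserting that certain of them are never zero.
\end{abstract}

\maketitle

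\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin with the $L$-functions that are the subject of this paper. Let $p$ be a prime, $\psi$ a nontrivial additive character of $\FF_p$, and $q$ a power of $p$. For $a\in\FF_q^\times$, the Kloosterman sum
$$\Kl(a;q):=\sum_{x\in\FF_q^\times}\psi\big(\Tr_{\FF_q/\FF_p}(x+a/x)\big)$$
can be written as $-(\alpha_a+\overline\alpha_a)$ with $\alpha_a\overline\alpha_a=q$. Throughout the paper, $k=2m+1\geq 3$ is odd. The $k$-th \emph{symmetric power moments} and their $L$-function are
$$A_k(q):=\sum_{a\in\FF_q^\times}\sum_{i=0}^k\alpha_a^i\,\overline\alpha_a^{\,k-i}\quad\textrm{and}\quad Z_k(p;T):=\exp\Big(\sum_{n=1}^\infty A_k(p^n)\frac{T^n}{n}\Big).$$
One has $Z_k(p;T)=(1-T)M_k(p;T)$, where $M_k(p;T)\in\ZZ[T]$ and all the zeros of $M_k(p;T)$ have absolute value $p^{-m-1}$; see \cite{Robba, FW1, Yun, FSY}.

\begin{definition}
We put
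$$P_k(p;y):=M_k(p;p^{-m-1}y),\qquad e:=\lfloor m^2/4\rfloor,\qquad c_k^\pm(p):=p^{e}P_k(p;\pm1).$$
The \emph{core} of a positive integer is its square-free part. Let $k!!:=1\cdot3\cdots k$. The \emph{signature} of a prime $p\nmid k!!$ is the list of the Legendre symbols $\big(\frac{p}{r}\big)$, where $r$ runs over the odd primes up to $k$.
\end{definition}

In his study of Feynman integrals and Kloosterman moments, Broadhurst computed many of these numbers and was led to the following statements. They are Conjectures 1, 2 and 3 of \cite{Br}, and he calls the last two the \emph{doctrine of signatures}.

\begin{conjecture}[Broadhurst]\label{conj}
\leavevmode
\begin{enumerate}
\item For every prime $p$, the numbers $c_k^\pm(p)$ are non-negative integers. If one of them is nonzero, its core has no prime factor larger than $k$.
\item Let $k\equiv1\pmod 4$ and $\big(\frac{p}{k!!}\big)=1$. Then $c_k^+(p)$ and $c_k^-(p)$ are positive, their cores are multiplicative functions of the signature of $p$, and their product has the same core as $k!!$.
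\item Let $k\equiv3\pmod 4$ and $\big(\frac{p}{k!!}\big)=\pm1$. Then $c_k^\mp(p)/2$ is a non-negative integer. If it is nonzero, its core is a multiplicative function of the signature of $p$.
\end{enumerate}
\end{conjecture}

The case $k=3$ is elementary. For $k=5$, Broadhurst deduced the conjecture from the description of the moments by a form with complex multiplication \cite{PTV, Livne}. For $k=7$, he related it to the modular form of level $525$ predicted by Evans \cite{Evans} and confirmed by Yun and Vincent \cite{Yun}. For larger $k$ his evidence was numerical, and we know of no earlier result on the cores.

Our results are stated with the following notation.

\begin{notation}\label{main notation}
For nonzero elements $x,x'$ of a field, $x\sim x'$ means that $x/x'$ is a square in that field. Let $J:=\{1,3,\dots,k\}$ and let $J_p$ be the set of multiples of $p$ in $J$. Thus $J_p$ is empty if $p=2$ or $p>k$. For $j\in J$, we put
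$$b_j:=\binom{k}{(k-j)/2}\quad\textrm{and}\quad \eta_p(j):=\begin{cases}\big(\frac{p}{j}\big)&\textrm{if } j\notin J_p,\\[2pt] \big(\frac{-2}{p}\big)&\textrm{if } j\in J_p,\end{cases}$$
where $\big(\frac{p}{j}\big)$ is the Jacobi symbol. Finally, we put
$$\beta(p):=\prod_{j\in J,\ \eta_p(j)=-1}b_j.$$
\end{notation}

\begin{theorem}\label{formula}
For every odd $k\geq3$ and every prime $p$, the numbers $c_k^\pm(p)$ are non-negative integers. Each of the relations
\begin{align*}
c_k^-(p)&\sim 2^{m-\#J_p}\,\beta(p),\\
c_k^+(p)&\sim 2^{\#J_p}\,(k!)^m\,k!!\,\beta(p)\prod_{j\in J_p}b_j
\end{align*}
holds in $\QQ$ whenever its left side is nonzero.
\end{theorem}

\begin{theorem}\label{consequence}
Parts $(1)$ and $(3)$ of Conjecture~\ref{conj} are true. In part $(2)$, the statement on each core holds whenever the corresponding number is nonzero, and the statement on the product holds whenever both are nonzero.
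\end{theorem}

We do not prove the clause of part (2) which says that $c_k^\pm(p)$ is never zero. It would say that Frobenius has no eigenvalue $\pm p^{m+1}$ at any of these primes, which resembles Lehmer's question on $\tau(p)$. Remark~\ref{nonvanishing} shows that it holds at every prime where the Newton polygon meets the middle vertex of the Hodge polygon.

The polynomial $P_k(p;y)$ is the characteristic polynomial of Frobenius on an orthogonal Galois representation $V_\ell$, or on a summand of it, and its values at $\pm1$ are essentially spinor norms. The proof of Theorem~\ref{formula} has two main parts. In Theorem~\ref{spinor theorem}, we determine the spinor norm of $V_\ell$ for large $\ell$ by evaluating it on every inertia group. The primes up to $k$ contribute the numbers $b_j$, which count ordinary double points, and the prime $\ell$ contributes the Hodge numbers. This gives $c_k^-(p)$. To pass to $c_k^+(p)$ we need the discriminant of $V_\ell$, which is computed topologically in Proposition~\ref{discriminant}. The integrality comes from the Hodge lower bound for the Newton polygon. The exponent $e$ is exactly the depth of the Hodge polygon of $V_\ell$, and this explains both why $c_k^\pm(p)$ is an integer and why a prime $p>k$ does not divide its core.

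Galois representations attached to the moments were first constructed by Yun \cite{Yun}. We use the construction of Fres\'an, Sabbah and Yu \cite{FSY}, together with their determination of the Hodge numbers and of the ramification. Their Hodge bound, which sharpens that of Haessig \cite{Haessig}, already implies the integrality of $c_k^\pm(p)$ for odd $p$. The determinant of Frobenius is due to Fu and Wan \cite{FW2}, and the symbol $\eta_p(j)$ appears in the form of their result given in \cite[(13)]{Br}. The determinant of the Betti pairing is studied in \cite{FSY2}. We compute it by another method, since we need it in the normalization fixed by the vanishing cycles.

Square classes of this kind have been studied for the entire middle cohomology of a smooth projective variety, where the lattice is unimodular. Elsenhans and Jahnel \cite{EJ} determined the square class of the normalized Frobenius polynomial at $-1$ in that setting. Spinor norms of Galois representations appear in the work of Saito \cite{Saito}, who also uses Fontaine--Laffaille theory for this purpose, and in that of Taelman \cite{Taelman}. In our situation $V_\ell$ is only an isotypic part of the cohomology, and the answer varies with $p$.

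\section{The Kloosterman motive}

\subsection{Galois representations.}

\begin{notation}\label{V}
Let
$$G(y_1,\dots,y_k):=\sum_{i=1}^k\big(y_i+y_i^{-1}\big),$$
and let $\cK\subset\GG_m^k$ be the hypersurface $G=0$ over $\QQ$. The critical points of $G$ are the points of $\{\pm1\}^k$, and its critical values are $\pm2j$ for $j\in J$. Hence $\cK$ is smooth of dimension $2m$. The symmetric group $\fS_k$ and the involution $\iota:y\mapsto-y$ act on $\cK$. We let $V$ be the subspace of
$$\mathrm{gr}^W_0H_c^{2m}\big(\cK(\CC),\QQ(m)\big)$$
on which $\fS_k$ acts by the sign character and $\iota$ acts trivially.

We equip $V$ with the symmetric form $(\ ,\ )$ equal to $(-1)^m$ times the cup product. With this sign, the vanishing cycle of an ordinary double point has square $2$. For each prime $\ell$, the comparison with \'etale cohomology gives an orthogonal action of $G_\QQ:=\mathrm{Gal}(\overline\QQ/\QQ)$ on $V_\ell:=V\otimes\QQ_\ell$. The motive of \cite{FSY} has $\ell$-adic realization $V_\ell(-m-1)$.

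For $j\in J$, we put $j^*:=(-1)^{(j-1)/2}j$, and we let $\chi_j:G_\QQ\to\{\pm1\}$ be the character giving the action on $\sqrt{j^*}$. It is unramified at each prime $p\nmid j$, including $p=2$, and takes the value $\big(\frac pj\big)$ on a Frobenius element at such a prime.
\end{notation}

We use the following results of \cite{FSY}. Part (1) is their main theorem on Hodge numbers, and parts (2) and (3) are proved in their Section~5.

\begin{theorem}[Fres\'an--Sabbah--Yu]\label{FSY theorem}
\leavevmode
\begin{enumerate}
\item The quadratic space $V$ is non-degenerate of dimension $m$. Its Hodge types are $(h,-h)$ for $h=1-m,\,3-m,\dots,m-1$, each with multiplicity one.
\item For each prime $p\neq\ell$, there is an orthogonal decomposition
$$V_\ell=U_p\oplus\bigoplus_{j\in J_p}L_j$$
of representations of $G_{\QQ_p}$. The representation $U_p$ is unramified, and a geometric Frobenius element $\varphi$ satisfies
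$$\det(1-y\varphi\mid U_p)=P_k(p;y).$$
Each $L_j$ is a line, and $G_{\QQ_p}$ acts on it as it does on $\sqrt{-2j^*}$. This line is the part, of sign type under $\fS_k$ and fixed by $\iota$, of the span of the vanishing cycles at the ordinary double points $y\in\{\pm1\}^k$ of $\cK\bmod p$ with $\sum y_i=\pm j$.
\item If $p$ is odd, the coefficient of $T^n$ in $Z_k(p;T)$ is divisible by $p^{n(n-1)}$.
\end{enumerate}
\end{theorem}

The character in (2) can be read from the local equation of $\cK$ at $y$. This equation is $\sum y_iu_i^2+2\sum y_i=0$, and the associated projective quadric has signed discriminant $-2j^*$.

\subsection{The Hodge bound.}

Write $M_k(p;T)=\sum_n a_nT^n$.

\begin{proposition}\label{Hodge bound}
For every prime $p$ we have $v_p(a_n)\geq n(n+1)$. Consequently, $p^eP_k(p;y)$ belongs to $\ZZ[y]$.
\end{proposition}

\begin{proof}
The second statement follows from the first, since the coefficient of $y^n$ in $p^eP_k(p;y)$ then has valuation at least
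\begin{equation}\label{coefficient bound}
e+n(n+1)-n(m+1)=\lfloor m^2/4\rfloor-n(m-n)\geq0.
\end{equation}
As $Z_k(p;T)=(1-T)M_k(p;T)$, the integer $-a_n$ is the sum of the coefficients of $Z_k(p;T)$ in degrees greater than $n$. For odd $p$, the first statement therefore follows from Theorem~\ref{FSY theorem}(3).

For $p=2$, we express the moments through varieties with good reduction at $2$. In the torus $X:=\GG_m^k/\GG_m$, consider the subschemes
$$Y:\ \sum x_i=0,\qquad Y':\ \sum x_i^{-1}=0,\qquad Y'':=Y\cap Y'.$$
For a scheme $B$ with an action of $\fS_k$, put
$$N_B(q):=\frac1{k!}\sum_{\sigma\in\fS_k}\sgn(\sigma)\,\#\big\{x\in B(\overline\FF_q)\;\big|\;\Frob_q(x)=\sigma x\big\}.$$
The $k$-th symmetric power of $\Kl(a;q)$ is the average over $\sigma\in\fS_k$ of the product of $-\Kl(a;q^d)$ over the cycle lengths $d$ of $\sigma$. Since $k$ is odd, this product is
$$-\sgn(\sigma)\sum_x\psi\Big(\Tr_{\FF_q/\FF_p}\big(\textstyle\sum x_i+a\sum x_i^{-1}\big)\Big),$$
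where $x$ runs over the points of $\GG_m^k$ with $\Frob_q(x)=\sigma x$. Summing over $a$ and over the $\FF_q^\times$-multiples of a given $x$ yields $(q\mathbf 1_Y(x)-1)(q\mathbf 1_{Y'}(x)-1)$. By Hilbert's Theorem 90, we obtain
\begin{equation}\label{point count}
-A_k(q)=q^2N_{Y''}(q)-qN_Y(q)-qN_{Y'}(q)+N_X(q).
\end{equation}

Compactify $X$ by the permutohedral toric variety. Its orbits are indexed by the ordered partitions $(I_1,\dots,I_r)$ of $\{1,\dots,k\}$, and on such an orbit the two equations become $\sum_{I_1}x_i=0$ and $\sum_{I_r}x_i^{-1}=0$. If $r\geq2$, they involve disjoint sets of variables, so they cut the orbit transversally. If $r=1$, their differentials are proportional in characteristic $2$ only where all the $x_i$ are equal, and this point is not on $Y$ because $k$ is odd. Hence the closures of $X,Y,Y',Y''$, and their intersections with all the orbit closures, are smooth and projective over $\ZZ_{(2)}$.

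The stabilizer in $\fS_k$ of an orbit fixes each boundary divisor containing that orbit. By inclusion and exclusion, the right side of \eqref{point count} is therefore a fixed integral combination of terms $q^iN_B(q)$ with $B$ smooth and projective over $\ZZ_{(2)}$. Let $W$ be the same combination of the sign parts of the $2$-adic cohomology of the schemes $B_{\overline\QQ}$, with the corresponding Tate twists. By the Lefschetz trace formula, Theorem~\ref{FSY theorem}(2) and the Chebotarev theorem, we have
$$[W]=[\QQ_2]+[V_2(-m-1)]$$
in the Grothendieck group of representations of $G_\QQ$.

By the crystalline comparison theorem \cite{Faltings}, the semisimplification of $V_2(-m-1)$ is crystalline at $2$. The crystalline trace formula and \eqref{point count} show that the $n$-th power of its Frobenius has trace $-A_k(2^n)-1$, so the reciprocal characteristic polynomial is $M_k(2;T)$. Its Hodge slopes are $2,4,\dots,2m$ by Theorem~\ref{FSY theorem}(1). The Newton polygon of a crystalline representation lies above the Hodge polygon, which gives $v_2(a_n)\geq 2+4+\cdots+2n$.
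\end{proof}

\section{The spinor norm of $V_\ell$}

\begin{notation}
Let $W$ be a non-degenerate quadratic space over a field $F$ of characteristic zero. Its \emph{discriminant} $\disc W\in F^\times/F^{\times2}$ is the determinant of a Gram matrix. The \emph{spinor norm} is the homomorphism
$$\sn:\mathrm O(W)\to F^\times/F^{\times2}$$
which sends the reflection in a vector $v$ to $(v,v)$. It is multiplicative in orthogonal sums, and the spinor norm of an involution is the discriminant of its $(-1)$-eigenspace. A formula of Zassenhaus \cite{Zassenhaus} states that
\begin{equation}\label{Zassenhaus}
\sn(g)\sim\det\Big(\frac{1+g}{2}\Big)\quad\textrm{if $-1$ is not an eigenvalue of }g.
\end{equation}
In particular, $\sn$ is trivial on unipotent elements, and it is continuous when $F=\QQ_\ell$. We write $\omega:G_\QQ\to\ZZ_\ell^\times$ for the cyclotomic character.
\end{notation}

This section is devoted to the following theorem.

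\begin{theorem}\label{spinor theorem}
For all sufficiently large $\ell$ and all $\sigma\in G_\QQ$, we have
$$\det(\sigma\mid V_\ell)=\prod_{j\in J}\chi_j(\sigma)\quad\textrm{and}\quad\sn(\sigma\mid V_\ell)\sim\omega(\sigma)^e\prod_{j\in J,\ \chi_j(\sigma)=-1}b_j\quad\textrm{in }\QQ_\ell.$$
\end{theorem}

We verify these formulas on inertia groups, in two steps.

\medskip
\noindent\textbf{Step I.} We first treat the primes different from $\ell$.

\begin{lemma}\label{norm of line}
For $p\neq\ell$ and $j\in J_p$, we have $\disc L_j\sim b_j$.
\end{lemma}

\begin{proof}
There are $2b_j$ points $y\in\{\pm1\}^k$ with $\sum y_i=\pm j$, and they are distinct modulo $p$ because $p$ is odd. By Picard--Lefschetz theory \cite[Expos\'e XV]{SGA7}, their vanishing cycles $\delta_y$ are well defined up to sign, are pairwise orthogonal, and satisfy $(\delta_y,\delta_y)=2$. The group $\fS_k\times\langle\iota\rangle$ permutes them transitively up to sign, and it acts on $L_j$ by a character with values in $\{\pm1\}$. The coefficients of a generator of $L_j$ in the basis $(\delta_y)$ are therefore equal up to sign. Thus $L_j$ is spanned by a vector $\sum\pm\delta_y$, whose square is $4b_j$.
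\end{proof}

\begin{lemma}\label{away from l}
Both formulas of Theorem~\ref{spinor theorem} hold on the inertia group of every prime $p\neq\ell$.
\end{lemma}

\begin{proof}
Let $\sigma$ belong to this inertia group. Then $\omega(\sigma)=1$, and $\chi_j(\sigma)=1$ for $j\notin J_p$. If $J_p$ is not empty, then $p$ is odd and $\sigma$ fixes $\sqrt{-2}$. By Theorem~\ref{FSY theorem}(2), $\sigma$ acts trivially on $U_p$ and by $\chi_j(\sigma)$ on $L_j$. Hence it is the product of the reflections in those lines $L_j$ for which $\chi_j(\sigma)=-1$, and Lemma~\ref{norm of line} applies.
\end{proof}

\noindent\textbf{Step II.} At the prime $\ell$, the spinor norm depends only on the Hodge numbers.

\begin{proposition}\label{at l}
Let $\ell$ be odd and let $W$ be an orthogonal crystalline representation of $G_{\QQ_\ell}$ over $\QQ_\ell$. Suppose that its Hodge--Tate weights $h_1,\dots,h_n$ satisfy $|h_i|\leq(\ell-3)/2$, and put $e(W):=\sum_{h_i>0}h_i$. Then every element $\tau$ of the inertia group satisfies
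$$\det(\tau\mid W)=1\quad\textrm{and}\quad\sn(\tau\mid W)\sim\omega(\tau)^{e(W)}.$$
\end{proposition}

\begin{proof}
All the characters involved have order at most $2$, so they factor through the tame inertia group. We may therefore assume that $\tau$ lifts a topological generator of this group. Then $\omega(\tau)$ is a unit which is not a square.

The weights lie in an interval of length less than $\ell-1$, so the eigenvalues of $\tau$ modulo $\ell$ are given by Fontaine--Laffaille theory \cite[Th\'eor\`eme~5.3]{FL}. Namely, there are an integer $f\geq1$, a generator $\zeta$ of $\FF_{\ell^f}^\times$, and a multiset $\mathcal A$ of $n$ strings $a=(a_0,\dots,a_{f-1})$ of integers with the following properties:
\begin{itemize}
\item $\mathcal A$ is stable under the shift $a\mapsto a':=(a_{f-1},a_0,\dots,a_{f-2})$;
\item the last entries of the strings in $\mathcal A$ are $h_1,\dots,h_n$;
\item the eigenvalues of $\tau$ reduce to $\zeta^{N(a)}$ for $a\in\mathcal A$, where $N(a):=\sum_s a_s\ell^s$.
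\end{itemize}
The sign convention for the weights is irrelevant, as $W$ is self-dual.

The bound on the weights gives $|N(a)|<(\ell^f-1)/2$. It follows that $\zeta^{N(a)}\neq-1$, and that $\zeta^{N(a)}$ determines $N(a)$ and hence $a$. In particular, $-1$ is not an eigenvalue of $\tau$, so $\det\tau=1$. Since the eigenvalues of $\tau$ are stable under inversion, the nonzero strings of $\mathcal A$ fall into pairs $\{a,-a\}$.

Choose $\xi\in\overline\FF_\ell$ with $\xi^2=\zeta$, and put
$$w:=\prod_{\{a,-a\}}\frac{\xi^{N(a)}+\xi^{-N(a)}}{2}\in\overline\FF_\ell^\times.$$
Then $\det\big(\frac{1+\tau}2\big)$ is a unit of $\ZZ_\ell$ with reduction $w^2$. We have
$$\ell N(a)=N(a')+a_{f-1}(\ell^f-1)\quad\textrm{and}\quad\xi^{\ell^f-1}=-1.$$
Therefore, the $\ell$-th power of the factor indexed by $\{a,-a\}$ is $(-1)^{a_{f-1}}$ times the factor indexed by $\{a',-a'\}$. The sum of $|a_{f-1}|$ over all the pairs is $e(W)$, so that $w^\ell=(-1)^{e(W)}w$. Thus $w^2$ is a square in $\FF_\ell$ if and only if $e(W)$ is even. We conclude by \eqref{Zassenhaus}.
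\end{proof}

\begin{proof}[Proof of Theorem~\ref{spinor theorem}]
The representation $V_\ell$ is contained in a Tate twist of the cohomology of a smooth projective compactification of $\cK$. For large $\ell$ it is therefore crystalline at $\ell$, with Hodge--Tate weights $1-m,3-m,\dots,m-1$. The sum of the positive weights is $\lfloor m^2/4\rfloor=e$. For $\ell>k$ the characters $\chi_j$ are unramified at $\ell$, so Proposition~\ref{at l} shows that both formulas hold on the inertia group at $\ell$.

In each formula, the quotient of the two sides is a continuous homomorphism from $G_\QQ$ to a finite abelian group. By what we have just seen and by Lemma~\ref{away from l}, it is unramified at every finite prime. It is trivial by Minkowski's theorem.
\end{proof}

\section{The cores of $c_k^\pm(p)$}

The last ingredient is the following.

\begin{proposition}\label{discriminant}
For one choice of the sign, we have $\disc V\sim\pm2^m(k!)^m\,k!!$ in $\QQ$.
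\end{proposition}

We postpone its proof to Section~\ref{last section}.

\begin{proof}[Proof of Theorem~\ref{formula} assuming Proposition~\ref{discriminant}]
The numbers $c_k^\pm(p)$ are integers by Proposition~\ref{Hodge bound}. The real polynomial $P_k(p;y)$ takes the value $1$ at $y=0$ and has no zero with $|y|<1$, so they are non-negative.

Fix $p$, let $\ell$ be large, and let $\varphi\in G_{\QQ_p}$ be a geometric Frobenius element. Then $\omega(\varphi)=p^{-1}$. We apply Theorem~\ref{spinor theorem} to $\varphi$ and remove the contribution of the lines $L_j$.

For $j\notin J_p$, the factor $b_j$ occurs in $\sn(\varphi\mid V_\ell)$ exactly when $\big(\frac pj\big)=-1$. For $j\in J_p$, it occurs in $\sn(\varphi\mid V_\ell)$ exactly when $\chi_j(\varphi)=-1$. By Theorem~\ref{FSY theorem}(2) and Lemma~\ref{norm of line}, it occurs in $\sn(\varphi\mid L_j)$ exactly when $\big(\frac{-2}p\big)\chi_j(\varphi)=-1$. It therefore survives in the quotient exactly when $\big(\frac{-2}p\big)=-1$. We obtain
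\begin{equation}\label{on Up}
\sn(\varphi\mid U_p)\sim p^e\beta(p)\quad\textrm{and}\quad\disc U_p\sim\disc V\cdot\prod_{j\in J_p}b_j\quad\textrm{in }\QQ_\ell.
\end{equation}

The dimension of $U_p$ is $m-\#J_p$. If $c_k^-(p)\neq0$, then \eqref{Zassenhaus} and \eqref{on Up} give
$$c_k^-(p)=p^e\det(1+\varphi\mid U_p)\sim2^{m-\#J_p}\beta(p)\quad\textrm{in }\QQ_\ell.$$
If $c_k^+(p)\neq0$, we apply \eqref{Zassenhaus} to $-\varphi$, whose spinor norm is $\disc U_p\cdot\sn(\varphi\mid U_p)$, and get
$$c_k^+(p)=p^e\det(1-\varphi\mid U_p)\sim2^{m-\#J_p}\beta(p)\cdot\disc V\cdot\prod_{j\in J_p}b_j\quad\textrm{in }\QQ_\ell.$$
In both relations the two sides are rational numbers independent of $\ell$. A rational number which is a square in $\QQ_\ell$ for almost all $\ell$ is a square, so the relations hold in $\QQ$. It remains to substitute Proposition~\ref{discriminant}. When $c_k^+(p)\neq0$, the sign must be $+$ because $c_k^+(p)>0$.
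\end{proof}

\begin{proof}[Proof of Theorem~\ref{consequence}]
The right sides in Theorem~\ref{formula} are products of primes at most $k$. This proves part (1).

Now let $p\nmid k!!$, so that $J_p$ is empty. For an odd prime $r\leq k$, put $\beta_r:=\prod_{j\in J}b_j^{v_r(j)}$. By the multiplicativity of the Jacobi symbol, we have
\begin{equation}\label{multiplicative}
\beta(p)\sim\prod_{r:\ (\frac pr)=-1}\beta_r,
\end{equation}
which is a multiplicative function of the signature.

If $k\equiv1\pmod4$, then $m$ is even, and Theorem~\ref{formula} reads $c_k^-(p)\sim\beta(p)$ and $c_k^+(p)\sim k!!\,\beta(p)$. This gives the statements on part (2).

If $k\equiv3\pmod4$, then $m$ is odd. By Theorem~\ref{spinor theorem}, the determinant of $\varphi$ is $d:=\big(\frac p{k!!}\big)$. An orthogonal transformation in odd dimension has its determinant as an eigenvalue. By Proposition~\ref{Hodge bound} and Gauss's lemma, $1-dy$ divides $p^eP_k(p;y)$ in $\ZZ[y]$, so $p^eP_k(p;-d)$ is even. When this number is nonzero, Theorem~\ref{formula} gives
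\begin{equation}\label{odd case}
\tfrac12p^eP_k(p;-d)\sim(2\cdot k!\cdot k!!)^{(1-d)/2}\,\beta(p).
\end{equation}
Since $d$ is a multiplicative function of the signature, so is the right side. This proves part (3).
\end{proof}

\begin{example}
For $k=7$, we have $(b_3,b_5,b_7)=(21,7,1)$ and $2\cdot7!\cdot7!!\sim6$. At the signatures $(-,+,+)$, $(+,-,+)$ and $(+,+,-)$, formula \eqref{odd case} gives the cores $14$, $42$ and $6$. These are the values observed in \cite[(66)]{Br}.

For $k=13$, the numbers $\beta_3,\beta_5,\beta_7,\beta_{11},\beta_{13}$ have cores $143$, $715$, $286$, $13$, $1$. By \eqref{multiplicative}, the core of $c_{13}^-(p)$ is $2$, $5$, $11$ or $13$ when the set of $r$ with $\big(\frac pr\big)=-1$ is $\{3,7\}$, $\{3,5\}$, $\{3,11\}$ or $\{11,13\}$, respectively. This agrees with \cite[\S5.5]{Br}.

For $k=11$, the four signatures with a single minus sign give $11$, $22$, $66$ and $30$, which generate the divisors of $330$. The generating signatures listed in \cite[\S5.3]{Br} appear to contain sign errors, since they are dependent while their cores are not; three of them match our formula after all signs are reversed. As a direct check, $A_{11}(2)=-45$ and $A_{11}(4)=-2577$ give $c_{11}^+(2)/2=15$, as \eqref{odd case} predicts.
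\end{example}

\begin{example}
We give some values at bad primes. The moments $A_7(3)=-91$ and $A_7(7)=3429$ give
$$P_7(3;y)=1-\tfrac{10}{9}y+y^2\quad\textrm{and}\quad P_7(7;y)=1+\tfrac{10}{7}y+y^2.$$
(Note the positive middle sign in the second polynomial; compare \cite[\S5.2]{Br}.) Hence $(c_7^+,c_7^-)$ equals $(8,28)$ at $p=3$ and $(168,28)$ at $p=7$. The polynomials in \cite[\S5.3]{Br} give
$$c_9^+(3)=180,\quad c_9^-(3)=144,\quad c_9^+(5)=1440,\quad c_9^-(7)=6272,\quad c_{11}^-(3)=216.$$
The cores of these nine numbers are $2,7,42,7,5,1,10,2,6$, in agreement with Theorem~\ref{formula}.
\end{example}

\begin{remark}\label{nonvanishing}
Let $k=4s+1$. The lower bound in \eqref{coefficient bound} is then $(n-s)^2$, so that
$$c_k^\pm(p)\equiv(\pm1)^s\,p^{-s(s+1)}a_s\pmod p.$$
Hence both numbers are nonzero whenever $v_p(a_s)=s(s+1)$, that is, whenever the Newton polygon of $M_k(p;T)$ passes through the middle vertex of the Hodge polygon. At such primes, Conjecture~\ref{conj}(2) holds in full.
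\end{remark}

\section{The discriminant of $V$}\label{last section}

\subsection{Overview.}
We prove Proposition~\ref{discriminant} by moving $\cK$ in the family of complex hypersurfaces $\cK_t:=G^{-1}(t)\subset(\CC^\times)^k$. The symmetrized vanishing cycles of this family span a quadratic space $H$ of dimension $k$, whose discriminant is easy to find. At $t=0$, the involution $\iota$ splits $H$ into two eigenspaces, one of which is $V$. The discriminant of the other is the spinor norm of $\iota$, and we compute it by writing $\iota$ as the product of a unipotent element and $m+1$ reflections.

\subsection{Construction of $H$.}
The Newton polytope of $G$ contains the origin in its interior, and the vertices of each proper face are linearly independent. Thus $G$ is convenient and non-degenerate. It is therefore locally trivial at infinity, and Picard--Lefschetz theory applies to it. We equip $H_{2m}(\cK_t,\QQ)$ with $(-1)^m$ times the intersection form. For $t=0$, this corresponds to the form of Notation~\ref{V} under Poincar\'e duality.

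\begin{notation}
Fix $R>2k$. For $\theta\in\RR$, put
$$\Lambda_\theta:=H_k\big((\CC^\times)^k,\ \{\mathrm{Re}(e^{-i\theta}G)\geq R\};\ \QQ\big).$$
These spaces form a local system in $\theta$. We write $\rho:\Lambda_\theta\to\Lambda_{\theta+\pi}$ for the parallel transport, $\Lambda:=\Lambda_{\pi/2}$, and $\partial:\Lambda\to H_{2m}(\cK_{iR},\QQ)$ for the boundary map. The \emph{Seifert form} on $\Lambda$ is the intersection number $S(a,b):=a\cdot\rho(b)$. Since $G\circ\iota=-G$, the composite $u:=\iota\circ\rho$ is an automorphism of $\Lambda$. The analogous objects for the function $y+y^{-1}$ of one variable are denoted by $\Lambda^{(1)}$, $S^{(1)}$ and $u^{(1)}$.
\end{notation}

We use the following standard facts; see \cite{Pham} and \cite[Chapter~2]{AGV}.
\begin{itemize}
\item[(a)] The Lefschetz thimbles over the upward vertical rays from the critical values form a basis of $\Lambda$, and their boundaries are vanishing cycles. The vanishing cycles over one critical value are pairwise orthogonal of square $2$, and the local monodromy is the product of the reflections in them.
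\item[(b)] Since $k$ is odd, we have $(\partial a,\partial b)=\pm\big(S(a,b)+S(b,a)\big)$, with a sign depending only on $k$.
\item[(c)] (Thom--Sebastiani.) The cross product identifies $\Lambda$ with $(\Lambda^{(1)})^{\otimes k}$ and commutes with parallel transport. It sends products of thimbles to thimbles, and $S=\pm(S^{(1)})^{\otimes k}$.
\end{itemize}
Permuting the factors of a product of $1$-chains changes its orientation by the sign of the permutation. Hence the sign part $\Lambda^{\sgn}$ of $\Lambda$ is the space of symmetric tensors, which has dimension $k+1$. We put
$$H:=\partial(\Lambda^{\sgn}).$$

\begin{lemma}\label{one variable}
There is a basis $\epsilon_0,\gamma$ of $\Lambda^{(1)}$, where $\gamma$ is the class of the unit circle, such that the elements $\epsilon_n:=\epsilon_0+n\gamma$ satisfy
$$u^{(1)}\epsilon_n=\epsilon_{n+1}\quad\textrm{and}\quad S^{(1)}(\epsilon_n,\epsilon_{n'})=\pm(1+n'-n),$$
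with a fixed sign. The thimbles through $-1$ and $1$ are $\epsilon_0$ and $\epsilon_1$, respectively.
\end{lemma}

\begin{proof}
The region $\mathrm{Re}\big(e^{-i\theta}(y+y^{-1})\big)\geq R$ has two contractible components. One is near $0$ in the direction $-\theta$, and the other is near $\infty$ in the direction $\theta$. For $\theta=\pi/2$, let $\epsilon_n$ be a path from the first component to the second along which the argument increases by $(2n-1)\pi$. Then $\epsilon_{n+1}-\epsilon_n=\gamma$. The thimble through $-1$ stays in the left half-plane and the thimble through $1$ stays in the right half-plane, so they are $\epsilon_0$ and $\epsilon_1$.

The transport $\rho$ turns the initial direction by $-\pi$ and the final direction by $\pi$, while $\iota$ preserves the increase of the argument. Hence $u^{(1)}\epsilon_n=\epsilon_{n+1}$. If we parametrize the paths by $|y|$, the difference between the arguments of $\rho(\epsilon_{n'})$ and $\epsilon_n$ moves from $-\pi$ to $\pi+2\pi(n'-n)$. Counted with signs, it crosses $2\pi\ZZ$ exactly $1+n'-n$ times.
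\end{proof}

\begin{lemma}\label{disc H}
The space $H$ is non-degenerate of dimension $k$, and $\disc H\sim\pm2\cdot k!$. The automorphism $u$ induces a unipotent isometry of $H$.
\end{lemma}

\begin{proof}
Put $E(x):=\partial\big((\epsilon_0+x\gamma)^{\otimes k}\big)$. The coefficients of this polynomial in $x$ span $H$. The coefficient of $x^k$ vanishes, because $\gamma^{\otimes k}$ is an absolute cycle. Hence $H$ is spanned by the derivatives $E^{(a)}(0)$ for $0\leq a\leq k-1$.

By (b), (c) and Lemma~\ref{one variable}, we have
$$\big(E(x),E(x')\big)=Q(x'-x),\quad\textrm{where}\quad Q(x):=(1+x)^k+(1-x)^k.$$
The sign is fixed by the fact that $E(0)$ is a vanishing cycle, of square $2$. It follows that
$$\big(E^{(a)}(0),E^{(b)}(0)\big)=(-1)^aQ^{(a+b)}(0).$$
Since $k$ is odd, $Q$ has degree $k-1$ and $Q^{(k-1)}=2\cdot k!$. The Gram matrix is therefore anti-triangular, with determinant $\pm(2\cdot k!)^k$. This proves the first statement.

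The map induced by $u$ on $H_{2m}(\cK_{iR},\QQ)$ is parallel transport followed by $\iota$, so it is an isometry. It sends $E(x)$ to $E(x+1)$, so it preserves $H$ and is unipotent there.
\end{proof}

\subsection{Completion of the proof.}
The critical values of $G$ are real and nonzero. We use parallel transport along the imaginary axis to identify the homology groups of $\cK_{iR}$, $\cK_0$ and $\cK_{-iR}$. This identification commutes with $\iota$. We thus regard $H$ as a subspace of $H_{2m}(\cK_0,\QQ)$, and we have
\begin{equation}\label{factorization}
u=\iota\circ\mu,
\end{equation}
where $\mu$ is the monodromy along the boundary of the left half of the disc $|t|\leq R$.

\begin{lemma}\label{reflections}
The monodromy $\mu$ preserves $H$. On $H$, it is the product, in some order, of the reflections in vectors $\Delta_0,\dots,\Delta_m\in H$ with $(\Delta_s,\Delta_s)=2\binom ks$.
\end{lemma}

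\begin{proof}
For $a\in\{0,1\}^k$, put $|a|:=\sum a_i$ and $\delta_a:=\partial(\epsilon_{a_1}\otimes\cdots\otimes\epsilon_{a_k})$. This is a vanishing cycle over the critical value $2(2|a|-k)$, which is negative exactly when $|a|\leq m$. Hence $\mu$ is a product of $m+1$ local monodromies. By (a), the one with index $s$ is
$$x\mapsto x-\sum_{|a|=s}(x,\delta_a)\,\delta_a.$$
The vector $\Delta_s:=\sum_{|a|=s}\delta_a$ lies in $H$ and has square $2\binom ks$. If $x\in H$, then $(x,\delta_a)$ depends only on $|a|$, by symmetry. The map above therefore sends $x$ to $x-\binom ks^{-1}(x,\Delta_s)\Delta_s$, which is its reflection in $\Delta_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{discriminant}]
By \eqref{factorization}, the involution $\iota$ preserves $H$. Let $H=H^+\oplus H^-$ be the orthogonal decomposition into its eigenspaces.

We first show that $H^+$ is isometric to $V$. By Lemma~\ref{reflections}, the fixed space of $\mu$ in $H$ has dimension at least $k-(m+1)=m$. A vector in $H^-$ fixed by $\mu$ satisfies $ux=-x$, so it is zero because $u$ is unipotent. Hence $\dim H^-\leq m+1$ and $\dim H^+\geq m$.

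By Poincar\'e duality, $H^+$ is a non-degenerate subspace of $H_c^{2m}(\cK(\CC),\QQ(m))$, of sign type under $\fS_k$ and fixed by $\iota$. The part of negative weight lies in the radical of the cup product. Therefore $H^+$ maps injectively and isometrically to $V$. Since $\dim V=m$, this map is an isomorphism.

Since $u$ is unipotent, \eqref{factorization} and Lemma~\ref{reflections} give
$$\disc H^-\sim\sn(\iota\mid H)\sim\sn(\mu\mid H)\sim2^{m+1}\prod_{s=0}^m\binom ks.$$
Moreover, we have
$$\prod_{s=0}^m\binom ks=\frac{(k!)^{m+1}}{\prod_{s=0}^m(2s)!\,(2s+1)!}\sim(k!)^{m+1}\,k!!.$$
Together with Lemma~\ref{disc H}, this yields
\[\disc V\sim\disc H\cdot\disc H^-\sim\pm2^m(k!)^m\,k!!.\qedhere\]
\end{proof}

\end{document}
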